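\documentclass[10pt,leqno,oneside]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\Su}{\mathcal{S}}
\newcommand{\n}{\noindent}
\newcommand{\vs}{\vspace{0.2cm}}
\newcommand{\ep}{\hspace{\stretch{1}}$\Box$}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Area}{Area}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The radial inequality for stable minimal surfaces,\\ without the cut locus.}

\vspace{0.7cm}
\begin{minipage}[c]{10.5cm}
\begin{center}
{\bf\Large Abstract}
\end{center}
We give a short, self-contained proof of the inequality of Castillon and Reiris that bounds $\int|\nabla f|^{2}+\kappa f^{2}$ when $f$ is a linear function of the distance to the boundary of a surface. The distance is replaced by $-\e\log v$, where $\e^{2}\Delta v=v$. The inequality then follows from the Gauss--Bonnet theorem and one integration by parts. No description of the cut locus is needed.
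\end{minipage}
\end{center}

\vspace{0.5cm}
{\small\tableofcontents}

\section{Introduction.}

A lower bound on the scalar curvature of a three-manifold restricts the intrinsic geometry of the stable minimal surfaces inside it. Many of these restrictions are found by testing stability with functions of a distance. In \cite{Reiris}, Reiris deduces area comparisons, an eigenvalue estimate and non-collapse results from a single inequality of this kind. As long as the distance is smooth, that inequality is an integration by parts. The difficulty is to continue past the cut locus, and the proofs known to us do so by analyzing the structure of that set.

Here we avoid the cut locus by working with a smooth solution of
\[
\e\Delta u=|\nabla u|^{2}-1,
\]
which is obtained from a linear Dirichlet problem and tends to the distance as $\e\to0$. The equation helps in two ways. It forbids interior local minima, and this settles the topology of the sublevel sets. It also shows that $\Delta u\,\log|\nabla u|\geq0$, and this product is precisely the error term in the integration by parts.

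Section \ref{ss1} contains the statement and a comparison with earlier proofs. Section \ref{ss2} recalls two of its standard uses. The proof, which is independent of them, occupies Section \ref{S3}.

\subsection{Notation.}

Surfaces are smooth, connected and Riemannian, and need not be orientable. We write $\kappa$ for the Gaussian curvature, $\chi$ for the Euler characteristic, $\Delta=\dv\nabla$ and $x_{+}=\max\{x,0\}$. For a compact surface $\Su$ with boundary, $\Rad(\Su)$ is the largest distance from a point of $\Su$ to $\partial\Su$. For a Lipschitz function $f$ of compact support we put
\[
Q(f)=\int_{\Su}\big(|\nabla f|^{2}+\kappa f^{2}\big)\,dA.
\]

\section{The main inequality.}

\subsection{Testing stability with a function of the distance.}\label{ss1}

If $\Su$ is a two-sided stable minimal surface in a three-manifold of scalar curvature $R\geq R_{0}$, then $Q(f)\geq\frac{R_{0}}{2}\int f^{2}dA$ whenever $f$ vanishes on $\partial\Su$. The following upper bound for $Q$ is Theorem 1 of \cite{Reiris}. It is intrinsic and does not require stability.

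\begin{Theorem}\label{T1}
Let $\Su$ be a compact surface with smooth boundary, let $\Gamma$ be a non-empty union of boundary circles and let $r=\dist(\cdot,\Gamma)$. Take $L>0$ such that $r\geq L$ on $\partial\Su\setminus\Gamma$, and put $f=(1-r/L)_{+}$. Denote by $l$ the length of $\Gamma$, by $l'$ its derivative under unit inward normal displacement, and by $A$ the area of $\{r\leq L\}$. Then
\begin{equation}\label{main}
\int_{\Su}\big(|\nabla f|^{2}+\kappa f^{2}\big)\,dA\leq 2\frac{l}{L}+l'-\frac{A}{L^{2}},
\end{equation}
unless $\Su$ is a disc and $L>\Rad(\Su)$. In that case (\ref{main}) holds with $2\pi(1-\Rad(\Su)/L)^{2}$ added to the right hand side.
\end{Theorem}

The exception is not spelled out in \cite{Reiris}, where the hypothesis on $L$ becomes void if $\Gamma=\partial\Su$. It is necessary, and the added term is sharp. Indeed, for a Euclidean disc of radius $a<L$ we have $l=2\pi a$, $l'=-2\pi$ and $Q(f)=A/L^{2}=\pi a^{2}/L^{2}$, so the left side of (\ref{main}) exceeds the right side by exactly $2\pi(1-a/L)^{2}$. On a disconnected surface one applies the theorem to each component that meets $\Gamma$ and adds the results.

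Estimates of this type go back to Pogorelov \cite{Pogorelov} and to Colding and Minicozzi \cite{CM}. Castillon \cite{Castillon} carried them past the cut locus for the distance to a point (see also \cite{ER}). The shortest derivation that we know is his, in the form given by B\'erard and Castillon \cite[Section 2]{BC}. It integrates the differential inequality of Fiala \cite{Fiala}, Hartman \cite{Hartman} and Shiohama and Tanaka \cite{ST} for the length of the curves $\{r=t\}$. The work lies in that inequality. One has to show that almost all these curves are piecewise smooth, differentiate their length, and prove that the length is an absolutely continuous function minus a non-decreasing one \cite[Chapter 4]{SST}. Recent papers such as \cite{Stehlik} still rely on this theory. The direct proof in \cite{Reiris} is written for a cut locus that is a finite graph. It computes the contribution of every edge and then orients the edges so that the vertex terms have the right sign.

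The proof below uses none of these results. Its tools are textbook ones: the linear Dirichlet problem, the maximum principle, Sard's theorem, the coarea formula and Gauss--Bonnet for smooth domains. The approximation of the distance is due to Varadhan \cite{Varadhan}, and we include a proof of its convergence. We borrow from Stern \cite{Stern} the idea of combining Gauss--Bonnet with the coarea formula on the level sets of a solution of an elliptic equation, and also the regularization at critical points. Related level set arguments for harmonic functions appear in \cite{AM} and, on surfaces, in \cite{AV}. The step that we have not found elsewhere is the use of identity (\ref{key}) with Varadhan's function, in place of the analysis of the cut locus.

\subsection{Two consequences of Theorem \ref{T1}.}\label{ss2}

Both statements are known. The first is Castillon's inequality for balls, and the second is the size relation of \cite{Reiris}.

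\begin{Corollary}
Let $\Su$ be complete and without boundary, let $\rho=\dist(p,\cdot)$ and let $0<L\leq\sup\rho$ be finite. Then $Q\big((1-\rho/L)_{+}\big)\leq2\pi-\Area\{\rho\leq L\}/L^{2}$.
\end{Corollary}

\n{\bf Proof:} Take a compact smooth domain containing $\{\rho\leq L\}$ in its interior (all of $\Su$, if $\Su$ is compact) and remove a small disc $\{\rho<s\}$. Apply Theorem \ref{T1} with $\Gamma=\{\rho=s\}$ and with $L-s$ in place of $L$. As $s\to0$ we have $l\to0$ and $l'\to2\pi$.\ep

\begin{Corollary}
Let $\Su$ be a compact annulus with $Q(f)\geq0$ for every $f$ vanishing on $\partial\Su$. Suppose that a smooth loop $\ell$ of length $l$ cuts $\Su$ into annuli $\Su_{1}$ and $\Su_{2}$. Let $L_{i}$ be the distance between the boundary circles of $\Su_{i}$, and $A_{i}$ the area of the part of $\Su_{i}$ within distance $L_{i}$ of $\ell$. Then
\[
\frac{A_{1}}{L_{1}^{2}}+\frac{A_{2}}{L_{2}^{2}}\leq2l\Big(\frac{1}{L_{1}}+\frac{1}{L_{2}}\Big).
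\]
\end{Corollary}

\n{\bf Proof:} Apply Theorem \ref{T1} to each $\Su_{i}$ with $\Gamma=\ell$. The two test functions join into one that vanishes on $\partial\Su$, and the two values of $l'$ cancel.\ep

\section{A proof of Theorem \ref{T1}.}\label{S3}

We may assume that $\Gamma=\partial\Su$. Otherwise, glue a disc to each of the other boundary circles and extend the metric smoothly. Since $r>L$ inside the new discs, $f$ and $A$ do not change, and the new surface has $\Rad>L$.

The function $r$ is Lipschitz with $|\nabla r|=1$ almost everywhere. Hence $\{r=L\}$ has zero area and $\int|\nabla f|^{2}dA=A/L^{2}$. After multiplication by $L^{2}/2$, the theorem takes the following form.

\begin{Proposition}\label{P1}
Suppose that $\Gamma=\partial\Su$. Put $\sigma=1$ if $\Su$ is a disc and $\sigma=0$ if not. Then for every $L>0$,
\begin{equation}\label{red}
\Area\{r<L\}+\frac12\int_{\Su}\kappa\,(L-r)_{+}^{2}\,dA\leq Ll+\frac{L^{2}}{2}l'+\pi\sigma\big(L-\Rad(\Su)\big)_{+}^{2}.
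\end{equation}
\end{Proposition}

\n{\bf Proof:} For $\e>0$ let $v$ solve the Dirichlet problem $\e^{2}\Delta v=v$ in $\Su$, $v=1$ on $\Gamma$. The solution is smooth up to the boundary and is positive by the maximum principle. The functions $u=-\e\log v$ and $w=|\nabla u|$ satisfy
\begin{equation}\label{pde}
\e\Delta u=w^{2}-1\ \text{ in }\Su,\qquad u=0\ \text{ on }\Gamma.
\end{equation}
At a critical point $\Delta u=-1/\e<0$, so {\it $u$ has no interior local minimum}. In particular $u>0$ in the interior. We need one classical fact, which is proved at the end of the section.

\begin{Lemma}[Varadhan]\label{L1}
As $\e\to0$, $u$ tends to $r$ uniformly on $\Su$.
\end{Lemma}

Where $w>0$, the geodesic curvature of the level curves is $k=\dv(\nabla u/w)$, and
\begin{equation}\label{wk}
wk=\Delta u-\frac{\nabla^{2}u(\nabla u,\nabla u)}{w^{2}}
\end{equation}
is bounded. By Sard's theorem, $K(t)=\int_{\{u=t\}}k\,ds$ is defined for almost every $t>0$. It vanishes for $t>m:=\max u$. We will estimate from both sides the number
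\begin{equation}\label{I}
I=\int_{0}^{\infty}\psi(t)K(t)\,dt=\int_{\{w>0\}}\psi(u)\,wk\,dA,
\end{equation}
where $\psi(t)=(L-t)_{+}+\eta$ and $\eta=\e+\sqrt{\e}$. The second equality in (\ref{I}) is the coarea formula.

\vs
\n{\it The upper bound, from Gauss--Bonnet.}

\vs
For a regular value $t>0$, the set $\Su_{t}=\{u\leq t\}$ is a compact surface bounded by $\Gamma$ and $\{u=t\}$. Gauss--Bonnet gives
\[
K(t)=l'-\int_{\Su_{t}}\kappa\,dA+2\pi\chi(\Su_{t}).
\]
Let $t<m$. Every component of $\Su_{t}$ meets $\Gamma$, since otherwise it would contain an interior local minimum of $u$. It also meets $\{u=t\}$, since otherwise it would be open and closed in $\Su$, hence equal to $\Su$. Thus every component has at least two boundary circles, and $\chi(\Su_{t})\leq0$. For $t>m$ we have $\chi(\Su_{t})=\chi(\Su)\leq\sigma$.

Now multiply by $(L-t)_{+}$ and integrate, using $\int_{u}^{\infty}(L-t)_{+}\,dt=\frac12(L-u)_{+}^{2}$. The constant part of $\psi$ contributes at most $\eta mC_{0}$ to $I$, where $C_{0}=|l'|+\int_{\Su}|\kappa|\,dA$. Therefore
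\begin{equation}\label{up}
I\leq\frac{L^{2}}{2}l'-\frac12\int_{\Su}\kappa\,(L-u)_{+}^{2}\,dA+\pi\sigma(L-m)_{+}^{2}+\eta mC_{0}.
\end{equation}

\n{\it The lower bound, from an integration by parts.}

\vs
The last term of (\ref{wk}) is $\langle\nabla\log w,\nabla u\rangle$. So by (\ref{pde}), where $w>0$,
\begin{equation}\label{key}
wk=\dv\big((1-\log w)\nabla u\big)+\frac{1}{\e}(w^{2}-1)\log w,
\end{equation}
and the last term is non-negative. To integrate across the critical points, put $w_{\delta}=(w^{2}+\delta)^{1/2}$ with $0<\delta<1$. The same computation gives, on all of $\Su$,
\begin{equation}\label{keyd}
\Delta u-\frac{\nabla^{2}u(\nabla u,\nabla u)}{w_{\delta}^{2}}=\dv\big((1-\log w_{\delta})\nabla u\big)+\frac{1}{\e}(w^{2}-1)\log w_{\delta}.
\end{equation}
Let $I_{\delta}$ be the integral of (\ref{keyd}) against $\psi(u)$, and let $\delta\to0$ with $\e$ fixed. The left side of (\ref{keyd}) stays bounded. It tends to $wk$ where $w>0$ and is negative where $w=0$. Hence $\lim I_{\delta}\leq I$.

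On the right side we integrate by parts. The outward normal derivative of $u$ on $\Gamma$ is $-w$. Almost everywhere, $\nabla(\psi(u))$ equals $-\nabla u$ on $\{u<L\}$ and zero elsewhere. Thus
\begin{align*}
I_{\delta}={}&-(L+\eta)\int_{\Gamma}w(1-\log w_{\delta})\,ds+\int_{\{u<L\}}w^{2}(1-\log w_{\delta})\,dA\\
&+\frac1\e\int_{\Su}\psi(u)(w^{2}-1)\log w_{\delta}\,dA.
\end{align*}
Replacing $w$ by $w_{\delta}$ throughout changes this expression by $O(\sqrt{\delta}\,|\log\delta|)$. We then apply, with $x=w_{\delta}$, three inequalities that follow from $1-1/x\leq\log x\leq x-1$:
\[
x(1-\log x)\leq1,\qquad (x^{2}-1)\log x\geq(x-1)^{2},\qquad x^{2}-\log x\geq x.
\]
By the first, the boundary term is at least $-(L+\eta)l$. By the second, we may restrict the last integral to $\{u<L\}$ and lower $\psi(u)/\e$ to $1+N$, where $N=1/\sqrt{\e}$. What remains to be integrated over $\{u<L\}$ is
\begin{align*}
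x^{2}(1-\log x)+(1+N)(x^{2}-1)\log x&=x^{2}-\log x+N(x^{2}-1)\log x\\
&\geq x+N(x-1)^{2}\geq1-\frac{1}{4N}.
\end{align*}
Letting $\delta\to0$ we obtain
\begin{equation}\label{low}
I\geq\Big(1-\frac{\sqrt{\e}}{4}\Big)\Area\{u<L\}-(L+\eta)\,l.
\end{equation}

\n{\it The limit $\e\to0$.}

\vs
By Lemma \ref{L1}, $(L-u)_{+}\to(L-r)_{+}$ uniformly, $m\to\Rad(\Su)$ and $\liminf\Area\{u<L\}\geq\Area\{r<L\}$. Since also $\eta\to0$, the bounds (\ref{up}) and (\ref{low}) give (\ref{red}).\ep

\vs
It remains to prove Lemma \ref{L1}. We follow the usual comparison argument of the vanishing viscosity method (compare \cite{EI}), with Calabi's barriers \cite{Calabi}.

\vs
\n{\bf Proof:} (of Lemma \ref{L1})

Regard $\Su$ as a domain in a closed Riemannian surface, and fix $\tau>0$.

{\it From below.} Choose a smooth $\phi$ with $|\nabla\phi|<1$ and $|\phi-r|\leq\tau$ on $\Su$. To get one, extend $r$ by zero, multiply it by a constant slightly less than $1$, and mollify (see \cite{GW}). For small $\e$ we have $\e\Delta\phi>|\nabla\phi|^{2}-1$ on $\Su$. At an interior minimum of $u-\phi$ we would have $\nabla u=\nabla\phi$ and $\Delta u\geq\Delta\phi$, which contradicts (\ref{pde}). So the minimum is attained on $\Gamma$, and $u\geq\phi-\tau\geq r-2\tau$.

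{\it From above.} There is a constant $C$ such that near every interior point $p$ one can find a smooth function $b\geq r$ with
\[
b(p)=r(p),\qquad|\nabla b(p)|=1,\qquad\Delta b(p)\leq C.
\]
To see this, fix $s>0$ less than the injectivity radius of the closed surface and so small that $r$ is smooth on $\{r<3s\}$. If $r(p)\leq2s$, take $b=r$. Otherwise take $b=r(q)+\dist(q,\cdot)$, where $q$ lies at distance $s$ from $p$ on a shortest path from $p$ to $\Gamma$. Then $b\geq r$ by the triangle inequality, and $\Delta b(p)$ is the curvature of a geodesic circle of the fixed radius $s$, which is bounded by compactness.

Put $\Lambda=1+\tau$ and suppose that $u-\Lambda r$ has a positive maximum. It is attained at an interior point $p$, and $u-\Lambda b$ has a local maximum there. Thus $w(p)=\Lambda$ and $\Delta u(p)\leq\Lambda C$, and (\ref{pde}) gives $\Lambda^{2}-1\leq\e\Lambda C$. This is false for small $\e$, so $u\leq(1+\tau)r$. As $\tau$ was arbitrary, the lemma follows.\ep

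\vs
Although it is not needed for the proof, an example shows what has become of the cut locus. In the Euclidean $(x,y)$-plane, for $0<\alpha<\pi/2$, the function
\[
u=x\cos\alpha-\e\log\cosh\Big(\frac{y\sin\alpha}{\e}\Big)
\]
solves $\e\Delta u=w^{2}-1$. Its limit $x\cos\alpha-|y|\sin\alpha$ models two families of geodesics meeting an edge at angle $\alpha$. With the substitution $z=-\partial u/\partial y$, the last term of (\ref{key}) integrates across the edge to
\[
-\frac12\int_{-\sin\alpha}^{\sin\alpha}\log(\cos^{2}\alpha+z^{2})\,dz=2(\sin\alpha-\alpha\cos\alpha).
\]
This is the edge term that Reiris computes and then discards in the last section of \cite{Reiris}.

\end{document}
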